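# Exact heteroclinic-structure transitions of the pure quartic modulation instability

Claude

*Autonomous unpublished manuscript*

We prove that the two heteroclinic-structure transitions (HSTs) of pure-quartic modulation instability, so far obtained from a three-wave truncation, occur in the full wave equation. The exact critical frequencies satisfy $1.5845<\omega_{c1}<1.5854$ and $1.810<\omega_{c2}<1.813$, which excludes the truncated values $1.565$ and $1.861$. The first transition follows from a sharp inequality that involves all harmonics. It implies that a symmetric wave with the power and Hamiltonian of the continuous wave can shift its pattern by half a period if and only if $\omega<\omega_{c1}$. It also gives the exact energy above which a pattern stays unshifted at all distances. At $\omega_{c2}$ the pump-free stationary wave becomes linearly stable and loses its separatrix. Both transitions persist for every higher even order of dispersion, and the three-wave values are their infinite-order limits.

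## I. INTRODUCTION

Modulation instability (MI) turns a weakly perturbed continuous wave (CW) into a train of pulses. Its nonlinear stage is organized by Akhmediev breathers (ABs) [1] and by Fermi-Pasta-Ulam (FPU) recurrences, in which successive pulse trains either reappear in place or are staggered by half a period [2]. Outside integrable models, the usual tool for classifying these motions is the three-wave truncation [3–5]. It keeps the pump and one sideband pair and produces a planar phase portrait, the heteroclinic structure.

Pure quartic dispersion [6] and pure sextic, octic and decic dispersion [7] are now available in experiments. For the quartic case, Yao, Liu, Yang and Yang [8] found that the three-wave portrait undergoes two HSTs. At $\omega_{c1}$ the separatrix of the CW and that of a pump-free state exchange places, and the staggered recurrences and ABs change from type A to type B. At $\omega_{c2}$ the second separatrix disappears. The same method was later applied to modulated quartic dispersion [9]. The truncation, however, has no small parameter, and the simulations of Ref. [8] deviate visibly from it. Rigorous variational and stability results for periodic waves are available for second-order dispersion [10], and breathers of nonintegrable models have been constructed for finite Galerkin truncations [11]. To our knowledge, it has not been shown that either HST is a property of the wave equation itself.

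In this paper, we establish both transitions without truncation and locate them. The main step is to show that the three-wave Hamiltonian, with corrected coefficients, is an upper bound for the full Hamiltonian on the surface that a pattern must cross in order to shift. Conservation of energy then gives selection rules valid at all distances, as in two-mode self-trapping [12]. From Ref. [10] we borrow the variational definition of an antiperiodic wave, the splitting of perturbations by parity, and the idea of proving stability by counting negative directions. No simulation is used, and every constant can be checked by hand.

## II. PHYSICAL MODEL AND LINEAR STABILITY ANALYSIS

We consider
$$iA_z+\frac{\beta_m}{m!}(i\partial_t)^mA+|A|^2A=0,\qquad \beta_m<0,\quad m=4,6,8,\dots \tag{1}$$
As in Ref. [8], the field is symmetric in $t$ and has period $2\pi/\omega$. Its mean power is $P$. Setting $A=\sqrt P\,u$ and $x=\omega t$, and rescaling $Pz\to z$, we obtain
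$$iu_z=\kappa Du-|u|^2u,\qquad D=(i\partial_x)^m,\qquad \kappa=\frac{|\beta_m|\omega^m}{m!\,P}. \tag{2}$$
Numerical values of $\omega$ always refer to $m=4$, $\beta_4=-1$ and $P=1$, so that $\kappa=\omega^4/24$.

Let $\langle\cdot\rangle$ be the average over $x$, $(f,h)=\mathrm{Re}\langle f\bar h\rangle$, and $\|f\|^2=(f,f)$. We expand $f=\sum_{n\ge0}f_nc_n$ in the orthonormal basis $c_0=1$, $c_n=\sqrt2\cos nx$. Equation (2) conserves the power $\|u\|^2=1$ and the Hamiltonian
$$H(u)=\tfrac12\|\rho_u\|^2-\kappa Q(u),\qquad \rho_u=|u|^2-\|u\|^2,\qquad Q(u)=\sum_n n^m|u_n|^2. \tag{3}$$
We work in the Sobolev space of fields with finite $Q$, which is an algebra. Since $\langle|u|^4\rangle\le C(1+Q^{1/m})$, a lower bound on $H$ bounds $Q$. Solutions therefore exist for all $z$.

A real stationary wave $e^{i\mu z}\Phi$ of unit power satisfies $\kappa D\Phi+\mu\Phi=\Phi^3$. A small perturbation $u=e^{i\mu z}(\Phi+v+iw)$ obeys
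$$v_z=L_-w,\qquad w_z=-L_+v,\qquad L_-=\kappa D+\mu-\Phi^2,\quad L_+=L_--2\Phi^2. \tag{4}$$
Using $L_-\Phi=0$, one finds for every $u$ of unit power
$$H(\Phi)-H(u)=\big(L_-(u-\Phi),u-\Phi\big)-\tfrac12\big\||u|^2-\Phi^2\big\|^2. \tag{5}$$

The CW has $\Phi=\mu=1$ and $H=0$. Its $n$th harmonic grows at the rate $[\kappa n^m(2-\kappa n^m)]^{1/2}$, so the MI band is $\kappa<2$. Unless stated otherwise we assume
$$\kappa\ge 1/5 ,$$
which covers $\omega\ge1.481$ and contains both transitions. In this range only the first harmonic can be unstable.

## III. EXACT HETEROCLINIC STRUCTURE AND ITS TRANSITIONS

Two observables replace the coordinates of the phase plane:
$$\eta=\sum_{n\ \mathrm{odd}}|u_n|^2,\qquad S=\langle|u|^2c_1\rangle .$$
The sign of $S$ tells whether the intensity is weighted toward $x=0$ or toward $x=\pi$. We call a sign change of $S$ a *flip*. For a three-wave field $u=\sqrt{1-\eta}+\sqrt\eta\,e^{i\theta}c_1$, Eq. (3) reduces to the Hamiltonian of Ref. [8]:
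$$H=\tfrac12S^2+\eta\left(\tfrac14-\kappa\right)-\tfrac14\eta(1-\eta),\qquad S=2\sqrt{\eta(1-\eta)}\cos\theta. \tag{6}$$
In that model the staggered recurrences have energies between $0$ and $\frac14-\kappa$. They flip on the pump-free side for $\kappa<\frac14$ (type A) and on the CW side for $\kappa>\frac14$ (type B). The second HST is at $\kappa=\frac12$.

To control all harmonics, we separate $\pi$-periodic fields (even $n$ only) from antiperiodic fields (odd $n$ only). Let $f$ be $\pi$-periodic. Let $G=bc_1+g$ be antiperiodic with unit power, where $g$ contains the harmonics $n\ge3$ and the phase is chosen so that $b\ge0$. Define
$$\sigma_f^2=\sum_n\Big(\frac n2\Big)^4|f_n|^2,\quad \tau^2=\sum_{n\ge3}\frac{n^4-1}{80}|g_n|^2,\quad \xi=\rho_G-b^2\cos2x,\quad K=(3^m-1)\kappa\ge16.$$
For $n\ge3$ the ratio $(n^m-1)/(3^m-1)$ is nondecreasing in $m$. Hence
$$Q(f)\ge2^m\sigma_f^2,\qquad \kappa Q(G)\ge\kappa+K\tau^2. \tag{7}$$
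Appendix A proves the elementary bounds
$$\|\rho_f\|\le2\|f\|\sigma_f, \tag{8a}$$
$$\|g\|\le\tau,\qquad \|g\|_\infty^2\le2.38\,\tau^2,\qquad \|c_1g\|^2\le1.05\,\tau^2, \tag{8b}$$
$$\|\xi\|\le\big(\sqrt{4.2}\,b+\sqrt{2.38}\,\|g\|\big)\tau\le\sqrt{6.58}\,\tau . \tag{8c}$$

### A. The pump-free stationary wave

We first construct the exact counterpart of the three-wave state $\eta=1$.

**Theorem 1.** *Among antiperiodic fields of unit power, $H$ has a maximizer $\phi$, unique up to a constant phase. It is a real stationary wave and depends smoothly on $\kappa$. Its energy $H_s=H(\phi)$ satisfies*
$$H_s=\tfrac14-\kappa+\Delta,\qquad \frac1{4K}<\Delta\le\frac1{4(K-2.1)}, \tag{9}$$
*and decreases strictly through zero at one value $\kappa_1$. For $m=4$, $0.2627<\kappa_1<0.2632$. For large $m$, $\kappa_1=\frac14+3^{-m}+O(9^{-m})$.*

*Proof.* A maximizing sequence has bounded $Q$, so a maximizer exists by compactness. Replacing its Fourier coefficients by their moduli does not decrease $H$. We may thus choose a maximizer $\phi$ with $\phi_n\ge0$. It solves $\kappa D\phi+\mu\phi=\phi^3$.

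The normalized trial field $c_1+yc_3$ gives
$$\Delta\ge\frac{y-(K-\frac32)y^2-Ky^4}{(1+y^2)^2}. \tag{10}$$
The choice $y=1/(2K)$ yields the lower bound in Eq. (9).

For any $G$,
$$\langle\xi\cos2x\rangle=b\,\mathrm{Re}\,g_3+\mathrm{Re}\sum_n g_n\bar g_{n+2}\le|g_3|+0.2\tau^2,$$
because $|g_ng_{n+2}|\le0.2|g_n|^2+1.25|g_{n+2}|^2$ and the weights in $\tau^2$ are at least $7.8$ for $n\ge5$. Therefore
$$H(G)+\kappa\le\tfrac14b^4+|g_3|+0.2\tau^2+\tfrac12\|\xi\|^2-K\tau^2. \tag{11}$$
For a maximizer the left side exceeds $\frac14$. Equation (8c) then gives $(K-3.49)\tau\le1$, so $\tau<0.08$. With this information, $\frac12\|\xi\|^2\le2.37\tau^2$ and $\frac14b^4\le\frac14-\frac12|g_3|^2+0.002\tau^2$. Equation (11) becomes $\Delta\le|g_3|-(K-2.1)|g_3|^2$, which proves the upper bound. Also, $\|G\|_\infty^2\le2.4$ for every maximizer.

From now on write $\rho=\rho_\phi$ and $\alpha=\mu+\kappa-1$. Multiplying the stationary equation by $\phi$ gives
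$$\alpha=\tfrac12+2\Delta+\kappa[Q(\phi)-1]>\tfrac12,\qquad \|\rho\|^2=2\alpha-\tfrac12-2\Delta. \tag{12}$$
Consequently, every antiperiodic $v$ with $|v_1|\le0.081\|v-v_1c_1\|$ satisfies
$$\big((\kappa D+\mu)v,v\big)-7.2\|v\|^2\ge(0.99K-5.7)\|v\|^2. \tag{13}$$
If $G$ is another maximizer, then $v=G-\phi$ meets this condition, because both fields have unit power and $\tau<0.08$. By Eq. (5), $H(\phi)-H(G)$ is at least the left side of Eq. (13). Hence $G=\phi$.

The condition also holds for $v\perp\phi$. Thus, on antiperiodic functions orthogonal to $\phi$,
$$L_-\ge L_+\ge0.99K-5.7>0. \tag{14}$$
Smoothness in $\kappa$ follows from uniqueness and the implicit function theorem.

Finally, $H_s$ is a maximum of affine functions of $\kappa$ with slopes at most $-1$. By Eq. (9) it has exactly one zero, with the stated asymptotics. For $m=4$ and $\kappa=0.2627$, Eq. (10) with $y=1/40$ gives $\Delta>0.01277$, so $H_s>0$. At $\kappa=0.2632$, Eq. (9) gives $\Delta<0.01319$, so $H_s<0$. ∎

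We call $\phi$ the *sideband wave*.

### B. First transition: exchange of the two saddles

Every flip crosses the surface $S=0$. The next theorem finds the highest energy on that surface. Write
$$u=\sqrt{1-\eta}\,F+\sqrt\eta\,G,$$
where $F$ is $\pi$-periodic, $G$ is antiperiodic, and both have unit power. Set
$$\Lambda=\frac1{2^{m+1}\kappa-5/3},\qquad \gamma=\frac14-\Lambda>0.038 .$$

**Theorem 2.** *Every field of unit power with $S=0$ satisfies*
$$H(u)\le\eta H_s-\gamma\,\eta(1-\eta)-1.2(1-\eta)^2\sigma_F^2. \tag{15}$$
*Consequently,*
$$h_*:=\max_{S=0}H=\max(0,H_s). \tag{16}$$
*Up to a constant phase, the maximum is attained only at the sideband wave for $\kappa<\kappa_1$, only at the CW for $\kappa>\kappa_1$, and at exactly these two waves for $\kappa=\kappa_1$.*

*Proof.* Let $R=\mathrm{Re}(F\bar G)$. Then $\rho_u=(1-\eta)\rho_F+\eta\rho_G+2\sqrt{\eta(1-\eta)}\,R$, and $R$ is the only antiperiodic term. This gives the exact decomposition
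$$H(u)=(1-\eta)^2H(F)+\eta^2H(G)+\eta(1-\eta)X,$$
$$X=2\|R\|^2+\langle\rho_F\rho_G\rangle-\kappa Q(F)-\kappa Q(G).$$
Equations (7) and (8a) give $H(F)\le-1.2\sigma_F^2$, and Theorem 1 gives $H(G)\le H_s$. Since $\Lambda-\kappa\le H_s-\gamma$, it suffices to prove $X\le\Lambda-\kappa$ for $0<\eta<1$. In this case $S=0$ means $R_1=0$.

Fix the overall phase so that $b\ge0$, and write $F=p+iq$ with $p$ and $q$ real. Then $\sigma_F^2=\sigma_p^2+\sigma_q^2$ and
$$\langle\rho_F\rho_G\rangle=b^2\langle p^2\cos2x\rangle+b^2\langle q^2\cos2x\rangle+\langle\rho_F\xi\rangle .$$
By Eqs. (8a) and (8c),
$$b^2\langle q^2\cos2x\rangle\le\sqrt2\,\sigma_q,\qquad \langle\rho_F\xi\rangle\le2\sqrt{6.58}\,\sigma_F\tau\le\tfrac56\sigma_F^2+8\tau^2. \tag{17}$$

The term containing $p$ is controlled by the constraint. Split $R=Y+Z$ with $Y=bc_1p$ and $Z=\mathrm{Re}(F\bar g)$. Then $\|Z\|^2\le2.38\tau^2$ and $b^2\langle p^2\cos2x\rangle=\|Y\|^2-b^2\|p\|^2$. The constraint says $Y_1=-Z_1$. With a prime denoting the harmonics $n\ge3$,
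$$
\begin{aligned}
2\|R\|^2+b^2\langle p^2\cos2x\rangle&=2\|Y'+Z'\|^2+\|Y'\|^2+Z_1^2-b^2\|p\|^2\\
&\le6\|Y'\|^2-b^2\|p\|^2+\tfrac{10}3\|Z\|^2 .
\end{aligned}
$$
Now $\|Y'\|^2=\frac12b^2\sum_{n\ge2}(p_n+p_{n+2})^2$, and $(p_n+p_{n+2})^2\le1.1p_n^2+11p_{n+2}^2$. Hence
$$2\|R\|^2+b^2\langle p^2\cos2x\rangle\le2.3p_2^2+35.3\sum_{n\ge4}p_n^2+8\tau^2\le2.3\sigma_p^2+8\tau^2. \tag{18}$$
Combining Eqs. (7), (17) and (18), we obtain
$$X+\kappa\le\sqrt2\,\sigma_q+2.3\sigma_p^2-\left(2^m\kappa-\tfrac56\right)(\sigma_p^2+\sigma_q^2)-(K-16)\tau^2 .$$
Since $2^m\kappa-\frac56>2.3$ and $K\ge16$, the terms in $\sigma_p$ and $\tau$ can be dropped. Maximizing over $\sigma_q$ gives $\Lambda$, which proves Eq. (15).

Because $\gamma>0$, the value $\max(0,H_s)$ can be reached only at $\eta=0$ with $\sigma_F=0$, or at $\eta=1$ with $G=\phi$. Both of these fields have $S=0$. ∎

This is the first HST in the full equation. At $\kappa_1$ the highest point of the dividing surface jumps from $\eta=1$ to $\eta=0$. For quartic dispersion,
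$$1.5845<\omega_{c1}<1.5854 .$$

### C. Second transition: loss of the second saddle

**Theorem 3.** *There is a value $\kappa_2>0.42>\kappa_1$ with the following properties.*

*(i) For $\kappa<\kappa_2$, Eq. (4) at the sideband wave has exactly one pair of nonzero real exponents $\pm\lambda$. They are simple and have $\pi$-periodic eigenfunctions. All complementary perturbations are bounded, apart from a linear drift of the phase.*

*(ii) For $\kappa>\kappa_2$, all perturbations are bounded, apart from this drift.*

*For $m=4$, $0.4475<\kappa_2<0.45$. For large $m$, $\kappa_2=\frac12-2^{-m}+O(3^{-m})$.*

*Proof.* Antiperiodic and $\pi$-periodic perturbations decouple. For antiperiodic ones, both $(v,\phi)$ and $I=(L_+v,v)+(L_-w,w)$ are conserved. By Eq. (14), they bound $v$ and the part of $w$ orthogonal to $\phi$. The phase component $(w,\phi)$ then grows at most linearly.

On $\pi$-periodic functions, Appendix C establishes three facts:

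(a) $L_+$ has exactly one negative eigenvalue. The second eigenvalues of $L_+$ and $L_-$ are at least $15\kappa-2.82>0$.

(b) The lowest eigenvalue $\ell$ of $L_-$ is positive for $\kappa<\kappa_2$ and negative for $\kappa>\kappa_2$, with $\kappa_2$ as stated.

(c) For $\kappa\ge0.42$, the lowest eigenvalue of $L_+$ exceeds $-\kappa-2.24$.

For $\kappa<\kappa_2$ we have $L_->0$. The squared exponents are then the eigenvalues of the self-adjoint operator $-L_-^{1/2}L_+L_-^{1/2}$. By (a), exactly one is positive and none is zero. On the complementary invariant subspace $I$ is positive definite. This proves (i).

For $\kappa>\kappa_2$, each of $L_\pm$ is invertible and has one negative eigenvalue. Put $\nu=\kappa+2.5$ and consider
$$M=\begin{pmatrix}L_+&\nu\\ \nu&L_-\end{pmatrix}\ \ge\ \begin{pmatrix}L_+&\nu\\ \nu&L_+\end{pmatrix}.$$
The eigenvalues of the right side are those of $L_+$ shifted by $\pm\nu$. By (a) and (c), only one of them is nonpositive. Thus $M$ has at most one nonpositive eigenvalue.

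Block elimination shows that $M$ is congruent to $L_-\oplus(L_+-\nu^2L_-^{-1})$, and also to $L_+\oplus(L_--\nu^2L_+^{-1})$. In each case the first block accounts for the single nonpositive direction, so the second block is positive definite. Therefore
$$I-\nu^2\big[(L_-^{-1}v,v)+(L_+^{-1}w,w)\big]$$
is positive definite. It controls the Sobolev norm, since the resolvents are compact. Equation (4) conserves both $I$ and the bracket, which proves (ii). ∎

For quartic dispersion this gives
$$1.810<\omega_{c2}<1.813 .$$
The direction of this shift is set by the second harmonic, which lowers the threshold at order $2^{-m}$. The first threshold is instead raised by the third harmonic, at order $3^{-m}$. As $m\to\infty$, Eq. (15) at $\sigma_F=0$ tends to Eq. (6) at $S=0$, and $(\kappa_1,\kappa_2)\to(\frac14,\frac12)$.

## IV. NONLINEAR DYNAMICS OF PATTERN FORMATION

We now return to the nonlinear evolution. Let $\Phi$ be either the CW with $\kappa<2$ or the sideband wave with $\kappa<\kappa_2$. Writing $u=e^{i\mu z}(\Phi+U)$ turns Eq. (2) into $U_z=\mathcal LU+N(U)$. In the Sobolev norm, $N$ is quadratically small, and $e^{z\mathcal L}$ is bounded by $Ce^{\lambda z}$ for $z\ge0$, where $\lambda$ is the growth rate of $\Phi$. Denote the growing eigenfunction by $v+iw$, so that $L_-w=\lambda v$ and $L_+v=-\lambda w$.

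### A. Fermi-Pasta-Ulam recurrences

**Theorem 4.** *(i) If $H\ge h_*$ and the solution is not the CW or the sideband wave, then $S(z)\ne0$ for all $z$. If $H>h_*$, then $|S(z)|$ is bounded away from zero.*

*(ii) For each $\kappa<2$ there is $\delta>0$ such that every level $h_*-\delta<H<h_*$ contains a solution along which $S$ passes from below $-\delta$ to above $\delta$.*

*(iii) Suppose that $|H_s|\le\gamma/2$ and that $H$ lies strictly between $0$ and $H_s$. Then every flip has $\eta>\frac12$ if $\kappa<\kappa_1$, and $\eta<\frac12$ if $\kappa>\kappa_1$.*

*Proof.* (i) The first claim is Theorem 2 combined with conservation of $H$. Suppose that $H>h_*$ and $S(z_j)\to0$. A weak limit of $u(z_j)$ then has unit power, $S=0$ and energy at least $H$. This contradicts Eq. (16).

(ii) Let $\Phi$ be the wave with $H(\Phi)=h_*$. Its eigenfunction has harmonics of the opposite parity, and $(L_+v,v)=-(L_-w,w)<0$. By Eq. (5), the normalized field $\Phi+\epsilon v$ has $H>h_*$ for small $\epsilon\neq0$. Its value of $S$ is proportional to $\epsilon\langle\Phi vc_1\rangle$, so Theorem 2 forces $\langle\Phi vc_1\rangle\ne0$. We fix the sign of the eigenfunction so that this average is positive.

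Now launch the normalized field $\Phi+i\epsilon w$ with small $\epsilon>0$. It has $S=0$, so its energy is below $h_*$. The energy tends continuously to $h_*$ as $\epsilon\to0$. The input satisfies $u(0,x+\pi)=\pm\bar u(0,x)$, and uniqueness of solutions gives $S(-z)=-S(z)$.

The linearized solution is $\epsilon(v\sinh\lambda z+iw\cosh\lambda z)$. Duhamel's formula bounds the remainder by $C\epsilon^2e^{2\lambda z}$ as long as $\epsilon e^{\lambda z}\le\delta_0$, with $\delta_0$ small and independent of $\epsilon$. Hence
$$S(z)=2\epsilon\langle\Phi vc_1\rangle\sinh\lambda z+O(\epsilon^2e^{2\lambda z}).$$
At $\epsilon e^{\lambda z}=\delta_0$, this exceeds a positive constant independent of $\epsilon$.

(iii) The convex function $\eta H_s-\gamma\eta(1-\eta)$ equals $0$ at $\eta=0$ and $H_s$ at $\eta=1$. At $\eta=\frac12$ it is at most $\min(0,H_s)$. It therefore stays below $H$ on the half interval adjacent to the lower endpoint, and Eq. (15) excludes flips there. ∎

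Parts (i) and (ii) show that $h_*$ is the exact threshold for guaranteed unshifted motion. Part (iii) is the switch from type A to type B. For $m=4$, Eq. (9) shows that its hypothesis holds on $0.23\le\kappa\le0.31$, which includes $1.54\le\omega\le1.65$.

A weakly modulated CW obeys a stronger rule above the transition. If $\kappa>\kappa_1$ and $H\ge-\epsilon$, Eq. (15) bounds the power outside the pump at every flip:
$$1-|u_0|^2\le2\eta+(1-\eta)^2\sigma_F^2\le\epsilon\,(1+2/|H_s|).$$
The pattern can therefore shift only during an almost complete return to the CW, however long the propagation.

These rules apply directly to the inputs of Ref. [8], whose energy is given exactly by Eq. (6). At $\omega=1.6$ we have $-0.0117<H_s<-0.0104$ and $\gamma>0.108$. The input $\eta=0.1$, $\theta=0$ has $H>0$ and never flips. The input $\eta=0.1$, $\theta=0.39\pi$ has $H>-0.0042$, so each of its flips has $\eta<0.04$.

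### B. Nonlinear waves on the separatrixes

By a *separatrix* of $\Phi$ we mean a nonstationary solution that converges exponentially to $e^{i\mu z}\Phi$ as $z\to-\infty$. For the CW, this is the definition of the breather used in Ref. [11].

**Theorem 5.** *(i) The CW has a separatrix for $\kappa<2$. The sideband wave has one for $\kappa<\kappa_2$ and none for $\kappa>\kappa_2$.*

*(ii) A separatrix of the CW never flips if $\kappa\ge\kappa_1$. A separatrix of the sideband wave never flips if $\kappa\le\kappa_1$. A solution connecting the two waves is possible only at $\kappa=\kappa_1$.*

*(iii) Let $\kappa>0$ be arbitrary. A flipping solution with the power and Hamiltonian of the CW exists if and only if $\kappa<\kappa_1$.*

*Proof.* (i) The equation
$$U(z)=\pm e^{\lambda z}(v+iw)+\int_{-\infty}^ze^{(z-z')\mathcal L}N(U(z'))\,dz'$$
is a contraction on a ball in the norm $\sup_{z\le z_0}e^{-\lambda z}\|U\|_{\rm Sob}$ for sufficiently negative $z_0$. This gives existence.

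For $\kappa>\kappa_2$, the linear flow at $\phi$ grows at most linearly. A solution that decays like $e^{az}$, $a>0$, then satisfies the same integral equation without the first term. The quantity $B=\sup_{z\le z_0}e^{-az}\|U\|_{\rm Sob}$ obeys $B\le Ce^{az_0}B^2$. Taking $z_0$ sufficiently negative gives $B=0$.

(ii) A separatrix has the energy of its limiting wave. The first two claims follow from Theorem 4(i), and a connection requires $H_s=0$.

(iii) For $\kappa\ge\kappa_1$ we have $h_*=0$, and Theorem 4(i) excludes flips. For $\kappa<\kappa_1$, let $\phi^*$ be the sideband wave at $\kappa_1$, and take
$$u(0)=\sqrt{1-\eta}+i\sqrt\eta\,\phi^*,\qquad \eta=\kappa/\kappa_1 .$$
Since $\frac12\|\rho_{\phi^*}\|^2=\kappa_1Q(\phi^*)$, this field has $H=\eta(\eta\kappa_1-\kappa)Q(\phi^*)=0$. It also has $S(0)=0$, while
$$S_z(0)=2\kappa\,\mathrm{Im}\langle c_1\bar u\,Du\rangle=2\kappa\sqrt{\eta(1-\eta)}\,\phi^*_1>0 .$$
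The solution therefore flips at $z=0$. ∎

A type-A AB flips, so it cannot exist for $\omega\ge\omega_{c1}$. Theorem 5 also identifies two intervals in which the truncation gives the wrong qualitative answer. For $1.566<\omega<1.584$, it forbids flips at the CW energy, but the full equation has them. For $1.813<\omega<1.861$, it predicts a separatrix of the pump-free state, but the full equation has none.

The published data support the corrected saddle energy. In Ref. [8], the input at $\omega=1.6$ that numerically approaches the modulated state has $\eta=0.1$ and $\theta=0.418065\pi$. Equation (6) gives $H\approx-0.013$ for it. This is much closer to $H_s\approx-0.011$ than to the three-wave value $-0.023$.

## V. CONCLUSIONS

We have shown that both HSTs belong to the untruncated pure-quartic equation and to all its higher even-order analogues. At $\omega_{c1}\approx1.585$, the wave that sets the barrier between the two pattern positions changes from the sideband wave to the CW. At $\omega_{c2}$, between $1.810$ and $1.813$, the sideband wave ceases to be a saddle.

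The results concern symmetric fields of a fixed period. The barrier formula is proved for $\kappa\ge1/5$, whereas the criterion for flips at the CW energy holds at every frequency. Stability above $\omega_{c2}$ is linear stability. We do not claim that the separatrixes return exactly to their initial waves, or that the recurrences are exactly periodic. The selection rules hold whether or not they do.

## APPENDIX A: ELEMENTARY INEQUALITIES

Inequality (8a) also follows from the second-order result that the CW minimizes the energy at low power [10]. We give a direct proof. Take $\|f\|=1$, replace the coefficients by their moduli, and rescale $x$. Then $f=a+h$ with $h=\sum_{j\ge1}a_jc_j$ and $a,a_j\ge0$. Put $s=\|h\|$ and $d^2=\sum_j(j^4-1)a_j^2$, so that $\sigma_f^2=s^2+d^2$.

The Cauchy-Schwarz inequality, with $\sum_{j\ge2}(j^4-1)^{-1}<0.09$ and $2\zeta(4)<2.2$, gives
$$\langle h^3\rangle=\tfrac3{\sqrt2}\sum_{j,k}a_ja_ka_{j+k}\le0.64\,s^2d,\qquad \langle h^4\rangle\le2.2\,s^2(s^2+d^2).$$
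Since $a^2=1-s^2$,
$$\|\rho_f\|^2=4a^2s^2+4a\langle h^3\rangle+\langle h^4\rangle-s^4\le4s^2-2.8s^4+2.6s^2d+2.2d^2\le4\sigma_f^2 .$$

In Eq. (8b), the first bound is immediate. The second follows from the Cauchy-Schwarz inequality and
$$160\sum_{n=3,5,\dots}\frac1{n^4-1}=60-20\pi\tanh\frac\pi2<2.38 .$$
For the third,
$$2\|c_1g\|^2=|g_3|^2+\sum_{n\ge3}|g_n+g_{n+2}|^2\le2.1|g_3|^2+12.1\sum_{n\ge5}|g_n|^2\le2.1\tau^2 .$$
Finally, $\xi=2bc_1\mathrm{Re}\,g+\rho_g$ and $\|\rho_g\|\le\|g\|\,\|g\|_\infty$. Together with $b^2+\|g\|^2=1$, this gives Eq. (8c).

## APPENDIX B: REFINED BOUNDS FOR THE SIDEBAND WAVE

For $\phi=bc_1+g$ we show that
$$\frac1{2(K-1.4)}\le g_3\le\tau\le\frac1{2(K-2.1)}<0.036, \tag{B1}$$
$$\tfrac12+\tfrac32g_3\le\alpha\le\tfrac12+\tfrac32\tau+1.8\tau^2. \tag{B2}$$
All Fourier coefficients are nonnegative, $\tau<0.08$, and $0\le\langle c_1g^3\rangle\le1.6\tau^3$ by Eq. (8b).

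Projecting the stationary equation on $g$ gives
$$K\tau^2+\tfrac32g_3^2\le\tfrac12b^3g_3+3b^2\|c_1g\|^2+3b\langle c_1g^3\rangle+\langle g^4\rangle\le\tfrac12g_3+3.6\tau^2 .$$
Since $\frac12g_3-\frac32g_3^2\le\frac12\tau-\frac32\tau^2$, the upper bound in Eq. (B1) follows.

Projecting on $c_1$ gives
$$1+\alpha=\tfrac32b^2+\tfrac32bg_3+3\|c_1g\|^2+\langle c_1g^3\rangle/b .$$
Using $\|g\|^2\le\|c_1g\|^2\le1.05\tau^2$ and $b^2=1-\|g\|^2\le1-g_3^2$, we obtain Eq. (B2). In particular, $\alpha<0.557$.

Projecting on $c_3$ gives $(K+1+\alpha)g_3\ge\frac12b^3+3b^2g_3$. Hence $(K-1.439)g_3\ge\frac12(1-\frac32\tau^2)$. As $\frac32\tau^2(K-1.4)<0.03$, this implies the lower bound in Eq. (B1).

## APPENDIX C: THE PERIODIC SPECTRUM

Here the operators act on real $\pi$-periodic functions and have the form
$$L_-=\kappa D+\alpha-\kappa-\rho,\qquad L_+=\kappa D+\alpha-\kappa-2-3\rho .$$

*Fact (a).* If $f$ has zero mean, then $\|f\|\le\sigma_f$. Equations (8) and (B1) give
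$$\langle\rho f^2\rangle=b^2\sum_{n\ge2}f_nf_{n+2}+\langle\xi\rho_f\rangle\le(0.25+0.19)\sigma_f^2 .$$
Thus $(L_-f,f)\ge(L_+f,f)\ge(15\kappa-2.82)\|f\|^2$. Moreover, $(L_+1,1)=\alpha-\kappa-2<0$. The min-max principle proves (a).

*Fact (c).* For any $f$ of unit norm, $\langle\rho f^2\rangle\le2\|\rho\|\sigma_f$. Completing the square in $\sigma_f$, we get
$$\alpha-\kappa-\frac{\|\rho\|^2}{2^m\kappa}\le\ell\le\alpha-\kappa,\qquad L_+\ge\alpha-\kappa-2-\frac{9\|\rho\|^2}{2^m\kappa}. \tag{C1}$$
The upper bound on $\ell$ uses the trial function $1$. For $\kappa\ge0.42$ we have $K\ge33.6$. Equations (12), (B1) and (B2) then give
$$\alpha<0.5243,\qquad \|\rho\|<0.741,\qquad \|\phi\|_\infty<1.44 .$$
Substitution in Eq. (C1) proves (c).

*Fact (b).* Equations (12) and (C1) give $\ell\ge\frac12-\kappa-\frac1{32\kappa}$, which is positive for $0.2\le\kappa\le0.42$. They also give $\ell<0$ for $\kappa>0.525$. It remains to show that $\ell$ decreases strictly for $\kappa\ge0.42$. There it is a simple eigenvalue, by (a).

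Let a dot denote $d/d\kappa$. Differentiating the stationary equation gives $L_+\dot\phi+D\phi+\dot\mu\phi=0$ with $\dot\phi\perp\phi$. Projections on $\dot\phi$ and on $\phi$ yield
$$\kappa(L_+\dot\phi,\dot\phi)=-\langle\rho\phi\dot\phi\rangle,\qquad \dot\mu=-Q(\phi)-2\kappa(L_+\dot\phi,\dot\phi)\le-1 .$$
By Eq. (14),
$$\|\dot\phi\|\le\frac{1.44\times0.741}{0.42\times27.5}<0.093 .$$
Let $\psi$ be the normalized eigenfunction of $\ell$. From $\ell\le\alpha-\kappa$ we obtain $\kappa Q(\psi)\le\langle\rho\psi^2\rangle\le\frac12\|\rho\|\sqrt{Q(\psi)}$. Hence $Q(\psi)<0.78$ and $\|\rho_\psi\|<0.442$. It follows that
$$\dot\ell=Q(\psi)+\dot\mu-2\langle\phi\dot\phi\rho_\psi\rangle<0.78-1+0.12<0 .$$
Thus $\ell$ has exactly one zero $\kappa_2$.

To locate it, we use Eq. (C1) and the trial function $\psi_y=1+yc_2$. Positivity of the Fourier coefficients gives
$$(L_-\psi_y,\psi_y)\le(\alpha-\kappa)(1+y^2)+2^m\kappa y^2-2y\rho_2,\qquad \rho_2\ge\frac{b^2+2bg_3}{\sqrt2}. \tag{C2}$$

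For $m=4$ and $\kappa=0.4475$, we have $\alpha>0.5218$ and $\|\rho\|^2<2\alpha-0.5139$. Equation (C1) then gives
$$\ell>0.0743-0.5297/7.16>0 .$$
For $\kappa=0.45$, we have $\alpha<0.52252$ and $\rho_2>0.7273$. With $y=0.1$, the right side of Eq. (C2) is below
$$0.07325+0.072-0.14546<0 .$$
Therefore $0.4475<\kappa_2<0.45$.

For large $m$, each of $\alpha$, $\|\rho\|^2$ and $\rho_2^2$ equals $\frac12+O(3^{-m})$. Equation (C1), and Eq. (C2) with $y=\rho_2/(2^m\kappa)$, then give
$$\kappa_2=\frac12-\frac1{2^{m+1}\kappa_2}+O(3^{-m})=\frac12-2^{-m}+O(3^{-m}).$$

## REFERENCES

[1] N. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. **69**, 1089 (1986).

[2] A. Mussot, C. Naveau, M. Conforti, A. Kudlinski, F. Copie, P. Szriftgiser, and S. Trillo, Nat. Photonics **12**, 303 (2018).

[3] S. Trillo and S. Wabnitz, Opt. Lett. **16**, 986 (1991).

[4] M. Conforti *et al.*, Phys. Rev. Lett. **117**, 013901 (2016).

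[5] D. Andrade and R. Stuhlmeier, arXiv:2208.08172.

[6] A. Blanco-Redondo *et al.*, Nat. Commun. **7**, 10427 (2016).

[7] A. F. J. Runge *et al.*, Phys. Rev. Research **3**, 013166 (2021).

[8] X. Yao, C. Liu, Z.-Y. Yang, and W.-L. Yang, Phys. Rev. Research **4**, 013246 (2022); arXiv:2205.00038.

[9] Y.-H. Zhang and C. Liu, Chin. Phys. B **33**, 030506 (2024).

[10] S. Gustafson, S. Le Coz, and T.-P. Tsai, Appl. Math. Res. Express **2017**, 431 (2017); arXiv:1606.04215.

[11] D. Andrade, arXiv:2611.19707.

[12] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).
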